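# An elementary proof of the heavy-traffic workload formula for the two-queue fluid polling model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapodistria, Saxena, Boxma and Kella found the heavy-traffic limit of the joint stationary workload in a two-queue fluid polling model by solving a Riemann–Hilbert problem. We give a short elementary proof. Optional stopping yields the exact joint distribution function at every stable load, as an alternating series of exponentials. The limit is taken term by term and summed by partial fractions. The same argument determines the stationary law of their asymmetric Brownian limit, and corrects the formula printed for it in the arXiv version.

## 1. The theorem and its background

Fluid enters each of two buffers at rate $\lambda>0$. A server works at rate $\mu$ on the buffer it is visiting. It switches buffers after independent exponential times of rate $c$, regardless of their contents. Write $I=1$ when it is at buffer 1 and $I=-1$ when it is at buffer 2.

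Assume $\rho=\lambda/\mu<1/2$, put $\varepsilon=1/2-\rho$, and let $(V_1,V_2,I)$ be the stationary workloads and server position. The following is the main theorem of [1], where it is stated for $\operatorname{Re}s_j>-3c/\mu$. We use the numbering of the arXiv version throughout.

**Theorem 1** ([1, Theorem 5.6], on a larger domain). *For $\operatorname{Re}s_1,\operatorname{Re}s_2>-8c/\mu$,*

$$
\lim_{\rho\uparrow1/2}\mathbb E\,e^{-\varepsilon(s_1V_1+s_2V_2)}
=\frac{\pi\mu}{4c}\,
\frac{s_1s_2}{s_1+s_2+\frac{\mu}{8c}(s_1-s_2)^2}
\sum_{j=1}^2\frac1{\cosh\left(\frac\pi2\sqrt{\frac\mu c s_j-1}\right)} .
$$

Here and in Theorem 4, formulas are read by continuity where a denominator vanishes.

### Previous work

The proof in [1] derives a functional equation for the transform and passes to the limit in it. It then poses a Riemann–Hilbert problem with a pole on a parabola, and solves it by mapping the interior of the parabola conformally onto a disc. The existence of the limit is assumed, and the required analyticity is checked afterwards on the resulting formula. I know of no other published proof of Theorem 1.

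Later work treats the Brownian side of the problem. Franceschi, Ichiba, Karatzas and Raschel [2] and Dreyfus, Flin and Franceschi [3] solve related degenerate reflected Brownian motions using functional equations and Tutte's invariants; see also the survey [4].

The limiting distribution function turns out to be Doob's probability that Brownian motion stays between two lines [5]. Chen [6] recently used that formula to obtain the law of the sum of the two associated suprema. A proof of Theorem 1 from any of these Brownian results would still need a diffusion limit, an interchange of that limit with the stationary limit, and exponential moment bounds.

### What is new

We solve the fluid model exactly, before taking any limit (Proposition 2). To my knowledge this formula is new: [1] states that no explicit solution is known, and gives a contour integral involving elliptic functions.

The heavy-traffic limit then follows by dominated convergence of a series. The proof of Theorem 1 needs no functional equation, analytic continuation, conformal map, boundary value problem or diffusion approximation. It uses optional stopping and the textbook expansion

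$$
\frac{\pi}{4\cosh(\pi z/2)}=\sum_{n\ge0}\frac{(-1)^n(2n+1)}{z^2+(2n+1)^2}. \tag{1}
$$

Section 2 contains the whole proof. Section 3 applies the same argument to the other principal result of [1], its Theorem 7.2.

Two ideas are borrowed. The time reversal is due to Loynes [7]. Series of exponentials that cancel in pairs on the boundary appear in Doob's formula and in the compensation method of Adan, Wessels and Zijm [8], which is applied to related models in [2, 9, 10].

## 2. Proof of Theorem 1

Measuring time in units of $1/c$ and fluid in units of $\mu/c$, we may assume $\mu=c=1$.

### Step 1. The exact distribution

Put $q=\rho/(1-\rho)\in(0,1)$. For $n\in\mathbb Z$ define

$$
a_n=\frac{q^{-n}+q^{n+1}-1-q}{1-q}=\frac{(1-q^n)(1-q^{n+1})}{(1-q)\,q^n},
\qquad b_n=a_{-n}.
$$

These numbers satisfy

$$
a_n=a_{-1-n},\qquad b_n=b_{1-n},\qquad a_{-1}=a_0=b_0=b_1=0, \tag{2}
$$

and all the other $a_n$ and $b_n$ are positive.

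**Proposition 2.** *For $0<\rho<1/2$, $x,y\ge0$ and $i=\pm1$,*

$$
\mathbb P(V_1\le x,\ V_2\le y\mid I=i)=\sum_{n\in\mathbb Z}(-1)^n\,q^{n(n+i)/2}\,e^{-a_nx-b_ny}. \tag{3}
$$

*Proof.* Run the stationary system on the whole time axis. Let $N_j(t)$ be the input to buffer $j$ during $[-t,0]$, minus the service capacity offered to it during that interval. For every $T>0$,

$$
V_j(0)=\max\Big\{V_j(-T)+N_j(T),\ \sup_{0\le t\le T}N_j(t)\Big\}.
$$

Since $N_j(T)/T\to-\varepsilon$ almost surely and the law of $V_j(-T)$ is fixed, it follows that $V_j(0)=\sup_{t\ge0}N_j(t)$.

Condition on $I(0)=i$. Let $J$ be the right-continuous version of $t\mapsto I(-t)$; it starts at $i$ and changes sign at rate 1. Put

$$
Z(t)=(x-N_1(t),\ y-N_2(t)),\qquad \tau=\inf\{t\ge0: Z(t)\notin[0,\infty)^2\}.
$$

The left side of (3) equals $\mathbb P(\tau=\infty)$. The velocity of $Z$ is $(1,-q)/(1+q)$ when $J=1$ and $(-q,1)/(1+q)$ when $J=-1$. Both coordinates of $Z$ tend to $+\infty$.

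Let $u_n(x,y,i)=q^{n(n+i)/2}e^{-a_nx-b_ny}$. In state $i=1$, the generator of $(Z,J)$ multiplies $u_n$ by

$$
-\frac{a_n-qb_n}{1+q}+q^{-n}-1=0 .
$$

The same holds in state $i=-1$, by the symmetry $u_n(x,y,i)=u_{-n}(y,x,-i)$. Thus $u_n(Z(t),J(t))$ is a martingale. It lies in $[0,1]$ up to time $\tau$, and it tends to 0 unless $n=0$. Optional stopping gives

$$
u_n(x,y,i)=\mathbb E\big[u_n(Z(\tau),J(\tau));\ \tau<\infty\big]+\mathbf 1_{\{n=0\}}\,\mathbb P(\tau=\infty). \tag{4}
$$

At a finite exit time, the decreasing coordinate of $Z$ is zero. So the exit state has the form $(x',0,1)$ or $(0,y',-1)$. By (2),

$$
u_n(x',0,1)=u_{-1-n}(x',0,1),\qquad u_n(0,y',-1)=u_{1-n}(0,y',-1).
$$

Both pairings reverse the parity of $n$, so $\sum_n(-1)^nu_n$ vanishes at the exit state. Multiply (4) by $(-1)^n$ and sum over $n$. The summable bound $u_n\le q^{|n|(|n|-1)/2}$ lets us sum inside the expectation, and (3) follows. ∎

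### Step 2. The transform and its limit

For $\operatorname{Re}s_j>0$ one can simply integrate (3) term by term. Integrating tail probabilities instead covers negative real parts as well.

**Lemma 3.** *Suppose that $U_1,U_2\ge0$ satisfy*

$$
\mathbb P(U_1\le x,\ U_2\le y)=\sum_{n\in\mathbb Z}\gamma_ne^{-a_nx-b_ny}\qquad(x,y>0),
$$

*where $\gamma_0=1$, $|\gamma_n|\le1$ and $a_{-1}=a_0=b_0=b_1=0$. Suppose that the remaining exponents satisfy $a_n\ge\alpha>0$ and $b_n\ge\beta>0$, and grow at least quadratically in $|n|$. Then, for $\operatorname{Re}s_1>-\alpha$ and $\operatorname{Re}s_2>-\beta$,*

$$
\mathbb E\,e^{-s_1U_1-s_2U_2}=\sum_{n\in\mathbb Z}\gamma_n\,\frac{s_1}{s_1+a_n}\,\frac{s_2}{s_2+b_n},
$$

*where a factor $s/(s+0)$ means 1.*

*Proof.* Letting $y\to\infty$ or $x\to\infty$, and then using inclusion–exclusion, we get

$$
\mathbb P(U_1>x)=-\gamma_1e^{-a_1x},\qquad \mathbb P(U_2>y)=-\gamma_{-1}e^{-b_{-1}y},
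$$

$$
\mathbb P(U_1>x,\ U_2>y)=\sum_{|n|\ge2}\gamma_ne^{-a_nx-b_ny}.
$$

Multiply the two identities $e^{-s_jU_j}=1-s_j\int_0^\infty e^{-s_jx}\mathbf 1_{\{U_j>x\}}\,dx$ and take expectations. All the resulting sums and integrals converge absolutely in the stated domain. ∎

Write $[m]=1+q+\dots+q^{m-1}$. Since $1-q=2\varepsilon(1+q)$, we have

$$
a_n/\varepsilon=2q^{-n}\,[2]\,[n]\,[n+1]\qquad(n\ge1).
$$

The AM–GM inequality gives $[m]\ge mq^{(m-1)/2}$, and $[m]\to m$ as $\rho\uparrow1/2$. Together with (2), this shows that for all $n\in\mathbb Z$,

$$
a_n/\varepsilon\ge4n(n+1),\qquad a_n/\varepsilon\to4n(n+1). \tag{5}
$$

Apply Lemma 3 to $(\varepsilon V_1,\varepsilon V_2)$ given $I=i$, with exponents $a_n/\varepsilon$ and $b_n/\varepsilon$ and with $\alpha=\beta=8$. By (5), the $n$th term of the transform is $O(n^{-4})$, uniformly in $\rho$. Dominated convergence gives, for $\operatorname{Re}s_j>-8$,

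$$
\lim_{\rho\uparrow1/2}\mathbb E\big[e^{-\varepsilon(s_1V_1+s_2V_2)}\mid I=i\big]
=\sum_{n\in\mathbb Z}(-1)^n\frac{s_1s_2}{A_nB_n}, \tag{6}
$$

where $A_n=s_1+4n(n+1)$ and $B_n=s_2+4n(n-1)$. The limit does not depend on $i$, so it is also the unconditional limit.

### Step 3. Summing the series

Put $d=s_1-s_2$ and $k=s_1+s_2+d^2/8$. The series (6) is continuous on its domain, so we may assume $s_1s_2k\ne0$. Since $A_n-B_n=d+8n$, we have $k=A_n+B_n+(d/8-n)(A_n-B_n)$. Hence

$$
\frac{k}{A_nB_n}=\frac{1+n-d/8}{A_n}+\frac{1-n+d/8}{B_n}.
$$

Multiply by $(-1)^n$ and sum over $|n|\le N$. In the first sum, pair $n$ with $-1-n$. The one unpaired term is $O(1/N)$, so by (1) this sum tends to

$$
\sum_{n\ge0}\frac{(-1)^n(2n+1)}{s_1-1+(2n+1)^2}=\frac{\pi}{4\cosh\left(\frac\pi2\sqrt{s_1-1}\right)}.
$$

After the substitution $n\mapsto-n$, the second sum is the first with $s_1$ and $s_2$ exchanged. Adding the two limits and multiplying by $s_1s_2/k$ proves Theorem 1. ∎

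**Remarks.**

1. The computation in [1] is made at switching epochs. The switching rate is constant, so the workload law at a switch out of state $i$ is its law given $I=i$. Thus (6) covers that version too.
2. The constant 8 is optimal, because at $s_2=0$ the limit is $8/(8+s_1)$.
3. The explicit inverse of the limiting transform was left open in [1, Remark 6.2]. By (3) and (5), for $x,y>0$,

$$
\mathbb P(\varepsilon V_1\le x,\ \varepsilon V_2\le y)\longrightarrow\sum_{n\in\mathbb Z}(-1)^ne^{-4n(n+1)x-4n(n-1)y}.
$$

## 3. The asymmetric Brownian limit

Let $\theta_1,\theta_2>0$ and $\theta=\theta_1+\theta_2$. For a standard Brownian motion $W$, put

$$
X_1(t)=-\theta_1t-W(t),\qquad X_2(t)=-\theta_2t+W(t).
$$

Let $R_j=R_j(0)+X_j+L_j$ be the Skorokhod reflection of $X_j$ at zero, with $(R_1,R_2)$ stationary. Theorem 7.2 of [1] concerns the transforms

$$
\nu(s_1,s_2)=\mathbb E\,e^{-s_1R_1(0)-s_2R_2(0)},\qquad
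f_j(s)=\mathbb E\int_0^1e^{-sR_{3-j}(t)}\,dL_j(t).
$$

Define $K=\theta_1s_1+\theta_2s_2+\frac12(s_1-s_2)^2$ and

$$
g_j(s)=\frac{\pi\sin(\pi\theta_j/\theta)}{\cosh\left(\frac\pi\theta\sqrt{2\theta s-\theta_j^2}\right)-\cos(\pi\theta_j/\theta)}.
$$

**Theorem 4.** *For $\operatorname{Re}s_1>-2\theta_1$ and $\operatorname{Re}s_2>-2\theta_2$,*

$$
\nu(s_1,s_2)=\frac{s_1s_2}{K}\big(g_1(s_2)+g_2(s_1)\big),\qquad
f_1(s_2)=s_2g_1(s_2),\qquad f_2(s_1)=s_1g_2(s_1).
$$

This domain contains the one in [1]. For $\theta_1=\theta_2=4c/\mu$, the formula for $\nu$ is that of Theorem 1. This is the commutation of the stationary and heavy-traffic limits observed in [1].

*Proof.* **The distribution.** For $m,n\in\mathbb Z$, put $w_{2m}=m\theta$ and $w_{2m+1}=m\theta+\theta_1$, and redefine

$$
a_n=\frac{2w_n(w_n+\theta_2)}\theta,\qquad b_n=\frac{2w_n(w_n-\theta_1)}\theta.
$$

Since $w_{-1-n}=-\theta_2-w_n$ and $w_{1-n}=\theta_1-w_n$, the relations (2) hold again. The remaining exponents grow quadratically and satisfy $a_n\ge a_1=2\theta_1$ and $b_n\ge b_{-1}=2\theta_2$. Moreover,

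$$
a_n-b_n=2w_n,\qquad \theta_1a_n+\theta_2b_n=2w_n^2. \tag{7}
$$

By time reversal as in Step 1, $(R_1(0),R_2(0))$ has the law of $(\sup X_1,\sup X_2)$. Fix $x,y>0$, put $Z=(x-X_1,\ y-X_2)$, and let $\tau$ be its exit time from $[0,\infty)^2$.

By (7), $e^{-a_nZ_1(t)-b_nZ_2(t)}$ is a constant multiple of the martingale $e^{-2w_nW(t)-2w_n^2t}$. So (4) holds with $u_n=e^{-a_nx-b_ny}$. By (2), the alternating sum of the $u_n$ vanishes on both half-axes. Since $Z_1+Z_2\ge x+y$, the $n$th term at time $\tau$ is at most $e^{-(x+y)\min(a_n,b_n)}$, which is summable. Summing (4) with alternating signs gives

$$
\mathbb P(R_1(0)\le x,\ R_2(0)\le y)=\sum_{n\in\mathbb Z}(-1)^ne^{-a_nx-b_ny}.
$$

This reproves Doob's formula [5].

**The joint transform.** Put $A_n=s_1+a_n$, $B_n=s_2+b_n$ and $d=s_1-s_2$. Lemma 3 gives $\nu=\sum_n(-1)^ns_1s_2/(A_nB_n)$, and we may assume $s_1s_2K\neq0$. By (7), $K=\theta_1A_n+\theta_2B_n+(d/2-w_n)(A_n-B_n)$, so

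$$
\frac K{A_nB_n}=\frac{\theta_2+w_n-d/2}{A_n}+\frac{\theta_1-w_n+d/2}{B_n}.
$$

Multiply by $(-1)^n$ and sum over $|n|\le2M$. In the first sum, pair $n=2m$ with $-1-2m$. Up to an error $O(1/M)$, this gives

$$
\sum_{|m|\le M}\frac{2m\theta+\theta_2}{s_1+2m(m\theta+\theta_2)}
=\frac12\sum_{|m|\le M}\Big(\frac1{m+z_+}+\frac1{m+z_-}\Big),
\qquad z_\pm=\frac{\theta_2\pm\sqrt{\theta_2^2-2\theta s_1}}{2\theta}.
$$

By Euler's expansion $\pi\cot\pi z=\lim_{M\to\infty}\sum_{|m|\le M}(m+z)^{-1}$, the limit is

$$
\frac\pi2(\cot\pi z_++\cot\pi z_-)
=\frac{\pi\sin\pi(z_++z_-)}{\cos\pi(z_+-z_-)-\cos\pi(z_++z_-)}=g_2(s_1).
$$

Exchanging the two buffers and replacing $n$ by $-n$ shows that the second sum tends to $g_1(s_2)$. This proves the formula for $\nu$.

**The boundary transforms.** For $s_1,s_2>0$, Itô's formula for $e^{-s_1R_1-s_2R_2}$ and stationarity give $K\nu=s_1f_1(s_2)+s_2f_2(s_1)$. Therefore

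$$
\frac{f_1(s_2)}{s_2}-g_1(s_2)=g_2(s_1)-\frac{f_2(s_1)}{s_1}.
$$

The right side tends to 0 as $s_1\to\infty$, because $0\le f_2(s_1)\le\mathbb EL_2(1)<\infty$. So both sides vanish, and $f_j(s)=sg_j(s)$ for $s>0$.

The poles of $sg_j(s)$ are the points $-2m(m\theta+\theta_j)$ with $m\ne0$, so this function is analytic for $\operatorname{Re}s>-2\theta_{3-j}$. The Laplace transform of a positive measure is singular at its abscissa of convergence, when that is finite [11, Ch. II, Theorem 5b]. Hence $f_j(s)$ converges and equals $sg_j(s)$ throughout this half-plane. ∎

### Comparison with the printed formula

Theorem 4 differs from Theorem 7.2 in the December 2021 arXiv version of [1] when $\theta_1\ne\theta_2$. I have not checked the journal version. Put

$$
\varphi=\frac{\pi\theta_j}{2\theta},\qquad p=1+\sqrt2\cos\varphi,\qquad
P=1+\sqrt2\cosh\Big(\frac\pi{2\theta}\sqrt{2\theta s-\theta_j^2}\Big).
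$$

The printed expression for $f_j(s)/s$ and our $g_j(s)$ simplify, respectively, to

$$
\frac{\pi\sin\varphi}{\sqrt2}\Big(\frac1{P-p}-\frac4{p^2P}\Big)
\qquad\text{and}\qquad
\frac{\pi\sin\varphi}{\sqrt2}\Big(\frac1{P-p}-\frac1{P+p-2}\Big).
$$

They agree in the symmetric case, where $p=2$. If $\theta_j>\theta_{3-j}$, then $p<2$ and the printed expression is negative for large real $s$. That is impossible for the transform of a positive measure, so Theorem 4 is the corrected statement.
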